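\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}

\title{An elementary proof of the quadrilinear estimate for gKdV-3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove, in its full range of parameters, Gr\"unrock's quadrilinear estimate,
which gives local wellposedness of $u_t+u_{xxx}+(u^4)_x=0$ in $H^s(\R)$ for
$s>-\frac16$. The tools are the Cauchy--Schwarz inequality, a substitution in one
variable, and the fact that three and five are odd. No Strichartz estimate is
needed, and resonant and nonresonant interactions are treated by the same argument.
\end{abstract}

This note gives a short proof of the estimate behind the local theory for the
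Cauchy problem
\begin{equation}\label{cp}
u_t+u_{xxx}+(u^4)_x=0,\qquad u(0)=u_0\in H^s(\R),\quad s>-\tfrac16 .
\end{equation}
Kenig, Ponce and Vega \cite{KPV93} solved this problem locally for
$s\ge\frac1{12}$, and Gr\"unrock \cite{G} did so for all $s>-\frac16$. His proof
combines a bilinear Airy estimate with a family of Strichartz estimates. It divides
frequency space into three regions, the last of which is handled through the
resonance relation. Tao \cite{T07} and Koch and Marzuola \cite{KM} treated the
critical space $\dot H^{-1/6}$, again with bilinear and Strichartz estimates.
Correia, Oliveira and Silva \cite[Proposition 6]{COS} gave a proof for
$s>-\frac16$ without Strichartz estimates. They reduce the problem by a Schur test
to sublevel set bounds, which they obtain by separating stationary from
nonstationary cases and applying Morse's lemma.

In the Fourier restriction norm method \cite{B93,KPV96,GTV97} the inequality to be
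shown is
\begin{equation}\label{main}
\Big\|\partial_x\prod_{i=1}^4u_i\Big\|_{X_{s,b'}}\le c\prod_{i=1}^4\|u_i\|_{X_{s,b}},
\end{equation}
where
\[
\|u\|_{X_{s,b}}=\big\|\jb{\xi}^s\jb{\tau-\xi^3}^b\F u\big\|_{L^2_{\xi\tau}},
\qquad \jb{x}=(1+x^2)^{\frac12},
\]
and $\F$ is the space-time Fourier transform. Constants $c$ depend only on the
exponents involved.

The dual form of (\ref{main}) contains five frequencies with sum zero. We order them
by size, group the largest with the smallest, and apply Cauchy--Schwarz to this pair
and to the remaining triple. Several of these ingredients are known. The
Cauchy--Schwarz step is classical, see \cite{KPV96} and \cite[Lemma 3.9]{T01}. Its
use on a pair and a triple is a form of the Schur test in \cite{COS}, which is the
work closest to ours. The pairing of the extreme frequencies follows \cite{T07,KM},
and our bound for the pair is a localized version of the bilinear estimate of
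\cite{G}. Bounding the multiplier by a power of the largest frequency appears in
\cite{C}, and the role of the parity of the nonlinearity is stressed in \cite{T07}.

What we add is the treatment of the triple. We freeze its middle frequency and use
part ii) of the following lemma. This inequality takes the place of the Strichartz
estimates and of Morse's lemma, and it lets one grouping serve for all frequency
configurations.

\begin{lemma}\label{l1}
Let the $\xi_i$ be real numbers.
\begin{itemize}
\item[i)] If $|\xi_1|\ge\dots\ge|\xi_5|$ and $\xi_1+\dots+\xi_5=0$, then
\[
|\xi_2|\ge\tfrac14|\xi_1|\qquad\text{and}\qquad \xi_1^2-\xi_5^2\ge\tfrac14\xi_1^2 .
\]
\item[ii)] If $|\xi_2|\ge|\xi_3|\ge|\xi_4|$ and $\xi_2+\xi_3+\xi_4=\xi$, then
\[
\xi_2^2-\xi_4^2\ge|\xi_2|\min_{k\in\{-1,1,3\}}|\xi_3-\xi/k| .
\]
\end{itemize}
\end{lemma}

\noindent Proof: i) The first claim is the triangle inequality. Each of
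$\xi_2,\dots,\xi_5$ lies within $|\xi_1|-|\xi_5|$ of one of the numbers $\pm\xi_1$.
So the total sum, which is zero, lies within $4(|\xi_1|-|\xi_5|)$ of an odd multiple
of $\xi_1$. Hence $|\xi_1|-|\xi_5|\ge\frac14|\xi_1|$. Multiply by
$|\xi_1|+|\xi_5|$.

ii) The distances of $\xi_2$ and $\xi_4$ from $\{\pm\xi_3\}$ are $|\xi_2|-|\xi_3|$
and $|\xi_3|-|\xi_4|$. Adding them, we find $k\in\{-1,1,3\}$ with
$|\xi_2|-|\xi_4|\ge|\xi-k\xi_3|\ge|\xi_3-\xi/k|$. Multiply by $|\xi_2|+|\xi_4|$.
\hfill$\Box$

\medskip

For $N=1,2,4,8,\dots$ put
\begin{align*}
P_N&=\{(\xi_1,\xi_5):\ N\ge|\xi_1|\ge|\xi_5|,\quad \xi_1^2-\xi_5^2\ge N^2/16\},\\
Q_N&=\{(\xi_2,\xi_3,\xi_4):\ N\ge|\xi_2|\ge|\xi_3|\ge|\xi_4|,\quad |\xi_2|\ge N/8\},
\end{align*}
where for $N=1$ the last condition in each set is dropped.

\begin{lemma}\label{l2}
Let $\gamma>0$, $\gamma\ne\frac12$, and $W_\gamma=\max(1,N^{3-6\gamma})$. Then,
uniformly in $a,\xi\in\R$,
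\begin{itemize}
\item[i)] $\displaystyle\int_{\xi_1+\xi_5=\xi}\chi_{P_N}
\jb{a-\xi_1^3-\xi_5^3}^{-2\gamma}\,d\xi_1\le c\,W_\gamma N^{-2}$,
\item[ii)] $\displaystyle\int_{\xi_2+\xi_3+\xi_4=\xi}\chi_{Q_N}
\jb{a-\xi_2^3-\xi_3^3-\xi_4^3}^{-2\gamma}\,d\xi_2\,d\xi_3
\le c\,W_\gamma N^{-1}\log(2N)$.
\end{itemize}
\end{lemma}

\noindent Proof: For $N=1$ both integrals are at most $4$, so let $N\ge2$. Given
$\eta\in\R$ and $J\ge0$, set
\[
\phi(x)=x^3+(\eta-x)^3,\qquad E=\{x:\ |x|\le N,\ \ x^2-(\eta-x)^2\ge J\}.
\]
Since $x^2-(\eta-x)^2$ is affine in $x$, the set $E$ is an interval. On it
$\phi'\ge3J$ and $|\phi|\le2N^3$. Substituting $y=\phi(x)$ gives
\[
3J\int_E\jb{a-\phi(x)}^{-2\gamma}dx\le\int_{|y|\le2N^3}\jb{a-y}^{-2\gamma}dy
\le\int_{|y|\le2N^3}\jb{y}^{-2\gamma}dy\le c\,W_\gamma .
\]
The integral over $E$ is also at most $2N$, and $W_\gamma\ge1$. Therefore
\begin{equation}\label{sub}
\int_E\jb{a-\phi(x)}^{-2\gamma}dx\le\frac{c\,W_\gamma}{J+N^{-1}} .
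\end{equation}
Part i) follows with $\eta=\xi$ and $J=N^2/16$.

For ii), fix $\xi_3$ and integrate first in $x=\xi_2$. By Lemma \ref{l1} ii) we may
use (\ref{sub}) with $\eta=\xi-\xi_3$, with $J=\frac N8\min_k|\xi_3-\xi/k|$, and with
$a-\xi_3^3$ in place of $a$. Thus the double integral is at most
\[
\frac{c\,W_\gamma}{N}\sum_{k\in\{-1,1,3\}}\int_{-N}^N
\frac{d\xi_3}{|\xi_3-\xi/k|+N^{-2}} ,
\]
and each of these three integrals is at most $2\log(1+N^3)$. \hfill$\Box$

\medskip

Cauchy--Schwarz turns this into an $L^2$ bound. We write $\int_*$ for a convolution
integral, that is, an integral over those $(\xi_i,\tau_i)$ which occur in the
integrand, subject to their sum being $(\xi,\tau)$.

\begin{cor}\label{c1}
Let one of the exponents $b_1,\dots,b_5$, no matter which, be
$\beta\in(0,\frac12)$, and let the other four be $b>\frac12$. For $f_i\ge0$ with
$\|f_i\|_{L^2(\R^2)}=1$ write $g_i=\jb{\tau_i-\xi_i^3}^{-b_i}f_i(\xi_i,\tau_i)$ and
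\[
F_N(\xi,\tau)=\int_*\chi_{P_N}\,g_1g_5,\qquad
G_N(\xi,\tau)=\int_*\chi_{Q_N}\,g_2g_3g_4 .
\]
Then $\|F_N\|_{L^2}\|G_N\|_{L^2}\le c\,N^{-3\beta}\sqrt{\log(2N)}$.
\end{cor}

\noindent Proof: By Cauchy--Schwarz,
\[
G_N^2\le K\cdot(f_2^2*f_3^2*f_4^2),\qquad
K(\xi,\tau)=\int_*\chi_{Q_N}\prod_{i=2}^4\jb{\tau_i-\xi_i^3}^{-2b_i},
\]
so $\|G_N\|_{L^2}^2\le\sup K$. Choose two indices $i\in\{2,3,4\}$ with $b_i=b$, and
take the corresponding quantities $\tau_i-\xi_i^3$ as integration variables
$\lambda,\mu$. With $\gamma=\min(b_2,b_3,b_4)$ the product in $K$ becomes
\[
\jb{\lambda}^{-2b}\jb{\mu}^{-2b}
\jb{\tau-\lambda-\mu-\xi_2^3-\xi_3^3-\xi_4^3}^{-2\gamma}.
\]
We integrate in $\xi_2,\xi_3$ by Lemma \ref{l2} ii), and then in $\lambda,\mu$, using
$2b>1$. This gives
\[
\|G_N\|_{L^2}^2\le c\,W_\gamma N^{-1}\log(2N).
\]
The same steps with the single variable $\lambda$ and Lemma \ref{l2} i) give
\[
\|F_N\|_{L^2}^2\le c\,W_{\gamma'}N^{-2},\qquad \gamma'=\min(b_1,b_5).
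\]
One of $\gamma,\gamma'$ is $b$ and the other is $\beta$, so
$W_\gamma W_{\gamma'}=N^{3-6\beta}$. \hfill$\Box$

\medskip

Summation over $N$ now yields Theorem 1 of \cite{G}.

\begin{theorem}\label{t1}
Let $-\frac16<s\le0$, $-\frac12<b'<s-\frac13$ and $b>\frac12$. Then (\ref{main})
holds.
\end{theorem}

\noindent Proof: For $1\le i\le4$ normalize $\|u_i\|_{X_{s,b}}=1$, and put $b_i=b$
and $f_i=\jb{\xi}^s\jb{\tau-\xi^3}^b|\F u_i|$. Put $b_5=\beta=-b'$. The weight
$\jb{\tau-\xi^3}$ is even in $(\xi,\tau)$. So by duality it suffices to bound
\[
\int_{\sum_{i=1}^5(\xi_i,\tau_i)=0}m\prod_{i=1}^5g_i,\qquad
m=|\xi_5|\jb{\xi_5}^s\prod_{i=1}^4\jb{\xi_i}^{-s},
\]
uniformly over $f_5\ge0$ with $\|f_5\|_{L^2}=1$, the $g_i$ being as in Corollary
\ref{c1}. Since $1+s\ge0$ and $-s\ge0$,
\begin{equation}\label{mult}
m\le\max_{1\le i\le5}\jb{\xi_i}^{1-3s}.
\end{equation}
We replace $m$ by this majorant. It is symmetric in the five indices, and Corollary
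\ref{c1} allows $\beta$ in any position. After relabelling, we may therefore restrict
the integral to $|\xi_1|\ge\dots\ge|\xi_5|$.

Let $N$ be the least of the numbers $1,2,4,\dots$ with $|\xi_1|\le N$. By Lemma
\ref{l1} i) we have $(\xi_1,\xi_5)\in P_N$ and $(\xi_2,\xi_3,\xi_4)\in Q_N$. Hence the
integral is at most
\[
c\sum_N N^{1-3s}\int F_N(-\xi,-\tau)\,G_N(\xi,\tau)\,d\xi\,d\tau
\le c\sum_N N^{1-3s+3b'}\sqrt{\log(2N)} ,
\]
by Cauchy--Schwarz and Corollary \ref{c1}. This dyadic series converges because
$b'<s-\frac13$. \hfill$\Box$

\medskip

\noindent\emph{Remark:} The series still converges after multiplication of its terms
by $N^\varepsilon$, if $0\le\varepsilon<3(s-b')-1$. So the left side of (\ref{main})
may be measured in $X_{s+\varepsilon,b'}$. Taking $b'$ close to $-\frac12$, one
recovers for $s\le0$ the smoothing of order $\varepsilon<3s+\frac12$ found in
\cite{COS}.

\begin{cor}\label{c2}
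Estimate (\ref{main}) also holds when $s\ge0$, $-\frac12<b'<-\frac13$ and
$b>\frac12$.
\end{cor}

\noindent Proof: Here $\jb{\xi_5}^s\le c\prod_{i=1}^4\jb{\xi_i}^s$, so
$m\le c|\xi_5|$. Up to a constant this gives (\ref{mult}) with exponent $1$, and the
proof for $s=0$ applies. \hfill$\Box$

\medskip

The passage to the Cauchy problem is the standard one, and we recall it for
completeness.

\begin{cor}
Problem (\ref{cp}) is locally wellposed for every $s>-\frac16$, with a lifespan
bounded below in terms of $\|u_0\|_{H^s}$. For real valued $u_0\in L^2(\R)$ the
solution is global.
\end{cor}

\noindent Proof: Take $b'$ as in Theorem \ref{t1} or Corollary \ref{c2}, and
$\frac12<b<1+b'$. Let $\psi\in C_0^\infty(-2,2)$ be an even cutoff equal to $1$ on
$[-1,1]$, and let $0<T\le1$. The definition of the norm gives
$\|\psi(t)e^{-t\partial_x^3}u_0\|_{X_{s,b}}\le c\|u_0\|_{H^s}$. Lemma 2.1 of
\cite{GTV97} states that, for $-\frac12<b'\le0\le b\le1+b'$,
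\[
\Big\|\psi(t/T)\int_0^te^{-(t-t')\partial_x^3}h(t')\,dt'\Big\|_{X_{s,b}}
\le c\,T^{1+b'-b}\|h\|_{X_{s,b'}} .
\]
With (\ref{main}), these bounds make the truncated Duhamel map a contraction on a
ball of $X_{s,b}\subset C(\R,H^s)$ once $T^{1+b'-b}\|u_0\|_{H^s}^3$ is small. Applied
to differences, they give Lipschitz dependence on the data and uniqueness among
restrictions of $X_{s,b}$ functions to $[-T,T]$.

Now let $s=0$ and let $u_0$, hence $u$, be real. Truncating in frequency and passing
to the limit, we get for $0\le t\le T$
\[
\|u(t)\|_{L^2}^2-\|u_0\|_{L^2}^2=-2\big(\chi_{[0,t]}u,\ \partial_x(u^4)\big),
\]
the pairing being that of $X_{0,-b'}$ with $X_{0,b'}$. Sharp time cutoffs are bounded
on $X_{0,-b'}$, since $0<-b'<\frac12$. So by (\ref{main}) the right side is continuous
in $u\in X_{0,b}$. It vanishes for real Schwartz functions, and hence for $u$. Thus
the $L^2$ norm is conserved, likewise for negative times, and the local result can be
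iterated. \hfill$\Box$

\end{document}
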